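# Spectral functions and complex localization landscapes: uniform error bounds in speckle potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral function links the momentum of cold atoms in a laser speckle to their energy. It has been proposed that, at any disorder strength, it is close to the histogram of the effective potential $1/u$, where $u$ is the localization landscape. In this paper we solve the landscape equation at a complex energy and extract real effective potentials from the phase of the solution. With $N$ linear solves, their weighted histogram gives the spectral function with a transport error of at most $\sin[\pi/(N+1)]$, in units that can be matched to the width of the line. The bound holds for every disorder strength, momentum and dimension, and improves to $\sin[\pi/(2N+1)]$ at zero momentum. A single solve is already exact in the semiclassical limit, and all corrections to it form a geometrically convergent series. We also prove that the histogram of $1/u$ fails in the deep quantum limit in one, two and three dimensions, where its width is too large by a diverging factor.

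## I. Introduction

Ultracold atoms in a laser speckle give direct access to the spectral function $A_{\mathbf k}(E)$, the disorder-averaged energy distribution of a plane wave [1]. This quantity enters recent energy-resolved studies of the three-dimensional Anderson transition [2]. Its analytical description is split between perturbation theory at weak disorder [3] and semiclassical expansions at strong disorder [4,5].

Pelletier *et al.* [6] proposed to bridge these regimes with the localization landscape (LL), the solution of $\hat Hu=1$ [7]. They conjectured that

$$A_{\mathbf k}(E)\approx\mathcal P(E-\mathbf k^2/2),\tag{1}$$

where $\mathcal P$ is the distribution of $V_u=1/u$. They found good numerical agreement in one dimension at $\mathbf k=0$, expected the formula to extend to higher dimensions, and suggested looking for a universal correction. No error estimate was given.

The same approach has been applied to light absorption in alloys [8]. Landscapes have also been iterated [9] and adapted to excited states [10], and $V_u$ has been interpreted as a low-pass filtered potential [11]. Comtet and Texier showed that the related formula for the density of states misses the spectral singularities of two solvable models [12]. To our knowledge, no landscape formula has been shown to converge to the spectral function. General numerical methods do come with guarantees. For polynomial methods the error bound is proportional to the bandwidth of the discretized Hamiltonian [13,14], while resolvent smoothing uses new solves at each energy [15].

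In this paper, we embed the LL in a family of complex landscapes and derive from them a histogram formula with proven error bounds. Section II defines these landscapes. Section III gives the formula, a bound valid in all regimes, a semiclassical bound, and the series of corrections. Section IV treats the speckle potential of Ref. [6] and proves that Eq. (1) breaks down at weak disorder and at large momentum. All results are analytical.

## II. The complex localization landscape

### A. The spectral function and the real landscape

We set $\hbar=m=1$. An overline denotes the average over position and disorder, a star denotes complex conjugation, and $\|f\|^2=\overline{|f|^2}$. Sections II and III apply in either of two settings:

- a periodic box of any size, in which each realization of $V$ is bounded and of arbitrary sign;
- an infinite, statistically homogeneous medium with $V\ge0$ and $\|V\|<\infty$, in which all fields are taken stationary.

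In both cases

$$\hat H_{\mathbf k}=e^{-i\mathbf k\cdot\mathbf x}\hat He^{i\mathbf k\cdot\mathbf x}=\hat T+V+\frac{\mathbf k^2}2,\qquad \hat T=-\frac12\Delta-i\mathbf k\cdot\nabla,$$

is self-adjoint for this norm. The spectral function is its spectral measure in the constant field:

$$\int\varphi(E)A_{\mathbf k}(E)\,dE=\overline{\varphi(\hat H_{\mathbf k})1}.\tag{2}$$

Measures are written as densities for convenience only.

For $V\ge 0$, Eq. (2) gives $\int A_0/E=\overline u$ and $\int A_0/E^2=\overline{u^2}$. Equation (1) therefore reproduces the averaged Green function and its derivative at $E=0$. It does not reproduce the mean energy $\overline V$. Indeed, dividing $\hat Hu=1$ by $u$ and integrating over a periodic box gives $\overline V-\overline{V_u}=\frac12\overline{|\nabla\ln u|^2}$. The real landscape is thus tied to the reference energy $E=0$, which may lie many linewidths away from the line.

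### B. The landscape at complex energy

Let $z=E_0+i\gamma$ with $\gamma>0$. We define the complex landscape by

$$(\hat H_{\mathbf k}-z)\,u_z=1.\tag{3}$$

This equation is uniquely solvable without any shift of the potential. To each energy we assign an angle $\theta$ through

$$b(E)=\frac{E-z^*}{E-z}=e^{i\theta(E)},\qquad E=E_0+\gamma\cot\frac\theta2.\tag{4}$$

The energy axis, closed by a point at infinity, becomes a circle. The uniform distribution on this circle is the Lorentzian $L(E)=\gamma/(\pi|E-z|^2)$.

The Cayley transform $\hat U=b(\hat H_{\mathbf k})=1+2i\gamma(\hat H_{\mathbf k}-z)^{-1}$ is unitary. We introduce the fields

$$\zeta_n=\hat U^n1,\qquad \|\zeta_n\|=1,\qquad c_n\equiv\overline{\zeta_n}=\int b^nA_{\mathbf k}\,dE.\tag{5}$$

The first is $\zeta_1=1+2i\gamma u_z$. Each further field costs one solve of Eq. (3) with a new right-hand side. At $\mathbf k=0$ the Hamiltonian is real, so $\zeta_{-n}=\zeta_n^*$ is obtained at no cost.

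### C. The measure of error and the reference energy

We compare two probability distributions by the quadratic transport (Wasserstein) distance on the circle,

$$D(A,A')^2=\min_\Pi\int\big[1-\cos(\theta-\theta')\big]\,d\Pi=\min_\Pi\int\frac{2\gamma^2(E-E')^2}{|E-z|^2|E'-z|^2}\,d\Pi.\tag{6}$$

Here $\Pi$ runs over joint distributions with marginals $A$ and $A'$. Near $E_0$, the distance $D$ is $\sqrt2/\gamma$ times the root-mean-square displacement of spectral weight.

The bounds of Sec. III hold for every $z$, and are most informative when $z$ matches the position and width of the line. A canonical choice is the *balanced energy*, defined by

$$c_1=0,\qquad\text{that is,}\qquad \overline{u_z}=\frac i{2\gamma}.\tag{7}$$

By the conformal barycenter theorem of Douady and Earle [16], Eq. (7) has exactly one solution provided that no single energy carries half of the weight or more. For a Lorentzian line, the solution is its center plus $i$ times its half-width. At the balanced energy, the independent choice of $\Pi$ gives $D(A_{\mathbf k},A')\le1$ for every $A'$. The value $D=1$ is then the largest possible error.

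The balanced energy can be found by iterating $z\mapsto(z+1/\overline{u_z})^*$, a scheme introduced for Cauchy statistics in Ref. [17]. This takes additional solves. For speckle at $\mathbf k=0$, Sec. IV provides an explicit $z$ that requires neither the iteration nor the proviso above.

## III. The spectral function estimates

### A. The landscape formula

If the kinetic operator $\hat T$ were negligible, $\zeta_1$ would equal $b(V+\mathbf k^2/2)$. This suggests reading a real effective potential from the phase of $\zeta_1$, and using its modulus as a weight:

$$V_z=E_0+\gamma\cot\frac{\arg\zeta_1}2,\qquad \mathcal P_1(E)=\overline{|\zeta_1|\,\delta(E-V_z)}+\big(1-\overline{|\zeta_1|}\big)L(E).\tag{8}$$

At $\mathbf k=0$, Eq. (1) is a boundary case of this formula. In a box with $V\ge0$, $V\not\equiv0$, the limit $z=i\gamma\to0$ gives $\zeta_1=1+2i\gamma u+O(\gamma^2)$. Hence $V_z\to1/u$ and $|\zeta_1|\to1$.

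To go further, note that $N$ solves provide a chain $f_0,\dots,f_M$ with $f_j=\hat Uf_{j-1}$. In general we take $f_j=\zeta_j$ and $M=N$. At $\mathbf k=0$ we may take $f_j=\zeta_{j-N}$ and $M=2N$. For $l=0,\dots,M$, define

$$\psi_l=\frac1{\sqrt{M+1}}\sum_{j=1}^Ms_je^{-ij\alpha_l}f_{j-1},\qquad s_j=\sqrt{\frac2{M+1}}\sin\frac{\pi j}{M+1},\qquad \alpha_l=\frac{2\pi l}{M+1}.\tag{9}$$

The field $\hat U\psi_l$ is the same sum with $f_j$ in place of $f_{j-1}$. We form the pointwise products $Y_l=\psi_l^*\,\hat U\psi_l$ and the effective potentials $V_l=E_0+\gamma\cot(\frac12\arg Y_l)$. Our estimate of the spectral function is

$$\boxed{\;\mathcal P_M(E)=\sum_{l=0}^M\overline{|Y_l|\,\delta(E-V_l)}+\Big(1-\sum_{l=0}^M\overline{|Y_l|}\Big)L(E).\;}\tag{10}$$

For $M=1$ it reduces to Eq. (8). The sine window is the one underlying the Jackson kernel [13]. Moving filtered weight to an energy read from a local phase is the idea of spectrogram reassignment in signal analysis [18].

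Let $m_l=\|\psi_l\|^2$ and $y_l=\overline{Y_l}$, terms with $m_l=0$ being omitted. The main result consists of three statements, valid for every $z$, $\mathbf k$ and dimension $d$.

**(i)** $\mathcal P_M$ is a probability distribution and $\int b\,\mathcal P_M\,dE=c_1$. In particular, if $z$ is balanced for $A_{\mathbf k}$, it is balanced for $\mathcal P_M$. The position and width defined by Eq. (7) are then exact.

**(ii)** For every potential,

$$D(A_{\mathbf k},\mathcal P_M)\le\Big(1-\sum_l\frac{|y_l|^2}{m_l}\Big)^{1/2}\le\sin\frac\pi{M+1}.\tag{11}$$

The middle term is computable from the landscapes. For $M=1$ it equals $(1-|c_1|^2)^{1/2}$.

**(iii)** If $V$ is twice continuously differentiable, then for all $n\ge1$,

$$\Big|\int b^n(A_{\mathbf k}-\mathcal P_M)\,dE\Big|\le(n^3+2N^3n)\,q,\qquad q=\frac{\|\Delta V\|+2\|\mathbf k\cdot\nabla V\|}{\gamma^2}+\frac{3\,\big\||\nabla V|^2\big\|}{\gamma^3}.\tag{12}$$

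Moreover, $D(A_{\mathbf k},\mathcal P_M)\to0$ as $q\to0$, uniformly in $M$.

### B. The uniform bound

The window satisfies $s_0=s_{M+1}=0$ and $s_{j-1}+s_{j+1}=2s_j\cos[\pi/(M+1)]$. Together with its normalization, this gives

$$\sum_js_j^2=1,\qquad\sum_js_js_{j+1}=\cos\frac\pi{M+1}.\tag{13}$$

By construction $\psi_l=F_l(\hat H_{\mathbf k})1$, where $F_l(E)$ is obtained from Eq. (9) by replacing each $\zeta_n$ with $b(E)^n$. The discrete Parseval identity gives $\sum_l|F_l(E)|^2=1$. The spectral function is therefore the sum of the positive pieces $A^{(l)}=|F_l|^2A_{\mathbf k}$, which satisfy

$$\int A^{(l)}dE=m_l,\qquad\int b\,A^{(l)}dE=y_l,\qquad\sum_lm_l=1.\tag{14}$$

Likewise, $\mathcal P_M$ is the sum of the pieces

$$\mathcal P^{(l)}=\overline{|Y_l|\,\delta(E-V_l)}+\big(m_l-\overline{|Y_l|}\big)L.$$

These are positive because $\overline{|Y_l|}\le\|\psi_l\|\,\|\hat U\psi_l\|=m_l$. Since $|Y_l|\,b(V_l)=Y_l$ and $\int bL\,dE=0$, they also satisfy Eq. (14). Summing over $l$ proves (i).

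Now choose

$$\Pi(E,E')=\sum_l\frac{A^{(l)}(E)\,\mathcal P^{(l)}(E')}{m_l}.$$

Its marginals are $A_{\mathbf k}$ and $\mathcal P_M$. As $\cos(\theta-\theta')=\mathrm{Re}[b(E)b(E')^*]$, its cost in Eq. (6) is $1-\sum_l|y_l|^2/m_l$. This is the first inequality in Eq. (11).

For the second, we compute

$$\sum_le^{-i\alpha_l}y_l=\sum_{j,j'=1}^Ms_{j'}s_j\,\overline{f_{j'-1}^*f_j}\;\frac1{M+1}\sum_le^{i(j'-j-1)\alpha_l}.$$

Since $|j'-j-1|\le M$, only the terms $j'=j+1$ survive. Using $\|f_j\|=1$ and Eq. (13), the sum equals $\cos[\pi/(M+1)]$. The Cauchy–Schwarz inequality then gives

$$\cos^2\frac\pi{M+1}\le\Big(\sum_l|y_l|\Big)^2\le\sum_l\frac{|y_l|^2}{m_l},$$

which proves (ii).

### C. The semiclassical bound

Assume $q<\infty$ and let $\beta=b(V+\mathbf k^2/2)$, a field of modulus one. Equation (4) gives $|\theta'|\le2/\gamma$ and $|\theta''|\le2/\gamma^2$, where primes now denote derivatives in $E$. We have

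$$\nabla\beta^n=in\theta'\beta^n\nabla V,\qquad\Delta\beta^n=\big[in\theta'\Delta V+(in\theta''-n^2\theta'^2)|\nabla V|^2\big]\beta^n.$$

Hence $\|\hat T\beta^n\|\le n^2\gamma q$ for $n\ge0$.

The field $f=\beta^{n+1}-\beta^n$ satisfies $(\hat H_{\mathbf k}-z)f=\hat Tf+2i\gamma\beta^n$. Applying the resolvent yields

$$\beta^{n+1}-\hat U\beta^n=(\hat H_{\mathbf k}-z)^{-1}\hat T(\beta^{n+1}-\beta^n).$$

The resolvent has norm at most $1/\gamma$ and $\hat U$ is unitary. Adding the errors of successive steps, we obtain

$$\|\zeta_n-\beta^n\|\le q\sum_{j=0}^{n-1}\big[j^2+(j+1)^2\big]\le n^3q.\tag{15}$$

At $\mathbf k=0$, complex conjugation gives the same bound for $\zeta_{-n}-\beta^{-n}$.

Let $\psi_l^0$ be defined by Eq. (9) with $\beta^n$ in place of $\zeta_n$, and put $Y_l^0=\beta|\psi_l^0|^2$. By Parseval's identity and Eq. (15), both $\sum_l\|\psi_l-\psi_l^0\|^2$ and $\sum_l\|\hat U\psi_l-\beta\psi_l^0\|^2$ are at most $N^6q^2$. We write

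$$Y_l-Y_l^0=(\psi_l-\psi_l^0)^*\,\hat U\psi_l+\psi_l^{0*}\,(\hat U\psi_l-\beta\psi_l^0).$$

The Cauchy–Schwarz inequality then gives $\sum_l\overline{|Y_l-Y_l^0|}\le2N^3q$.

The function $h_n(re^{i\theta})=re^{in\theta}$ is Lipschitz on the complex plane with constant $n$. Since $\sum_l|\psi_l^0|^2=1$ at every point,

$$\int b^n\mathcal P_M\,dE=\sum_l\overline{h_n(Y_l)},\qquad\overline{\beta^n}=\sum_l\overline{h_n(Y_l^0)}.$$

These two numbers differ by at most $2N^3nq$. Equation (15) also gives $|c_n-\overline{\beta^n}|\le n^3q$, and Eq. (12) follows.

Finally, the probability measures on the circle form a compact set for $D$, on which the Fourier coefficients are continuous and determine the measure. Equation (12) thus implies $D\to0$ as $q\to0$ for each fixed $M$. Equation (11) controls all large $M$, which completes the proof of (iii).

### D. The correction terms

The one-solve formula is the first term of an exact expansion. For $\mathrm{Im}\,\omega>0$, let $G(\omega)=\int A_{\mathbf k}(E)\,dE/(E-\omega)$, and let $G_1$ be the same transform of $\mathcal P_1$. Then $\mathrm{Im}\,G(E+i\epsilon)/\pi$ is the spectral function seen with Lorentzian resolution $\epsilon$.

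Set $\rho=(\omega-z)/(\omega-z^*)$, so that $|\rho|<1$. Direct substitution shows that

$$\frac1{E-\omega}=\frac{b(E)-1}{(\omega-z^*)\,[1-\rho\,b(E)]}.$$

Expanding in powers of $\rho b$ and using (i), we find

$$G(\omega)=G_1(\omega)+\frac{2i\gamma}{(\omega-z^*)^2}\sum_{n\ge2}d_n\,\rho^{n-1},\qquad d_n=\overline{\zeta_n}-\overline{h_n(\zeta_1)}.\tag{16}$$

By Eq. (12), $|d_n|\le\min(2,3n^3q)$. The series converges geometrically at any disorder strength, and each term is semiclassically small. The dependence of each term on $\omega$ is fixed by $z$ alone.

At $\mathbf k=0$ we have $c_{m+n}=\overline{\zeta_m\zeta_n}$, so $N$ solves give all terms up to $n=2N$. The leading correction, $d_2=\overline{\zeta_1^2(1-1/|\zeta_1|)}$, needs no additional solve.

## IV. The speckle potential

We now consider the blue-detuned, Gaussian-correlated speckle of Ref. [6], in an infinite medium of dimension $d\le3$. With the correlation length as unit, $V=|\mathcal E|^2$, where $\mathcal E$ is a circular complex Gaussian field of covariance $\eta\,e^{-|\mathbf x-\mathbf y|^2/4}$. Thus $\overline V=\eta$, and $v=V-\eta$ has correlation function $g(\mathbf x)=\eta^2e^{-|\mathbf x|^2/2}$. The deep quantum limit is $\eta\to0$.

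### A. The width of the spectral function

Let $X_s$ be a standard Brownian motion started at the origin, with expectation $\mathbb E$. The Feynman–Kac formula gives

$$\Lambda(t)\equiv\int e^{-t(E-\eta)}A_0\,dE=\mathbb E\,\overline{e^{-I_t}},\qquad I_t=\int_0^tv(X_s)\,ds.$$

For a fixed path, let $\lambda_j\ge0$ be the eigenvalues of the kernel $\eta\,e^{-|X_s-X_{s'}|^2/4}$ on $[0,t]$. Then $I_t$ is distributed as $\sum_j\lambda_j(\xi_j-1)$, with independent unit exponential variables $\xi_j$. Consequently,

$$\overline{e^{-I_t}}=\prod_j\frac{e^{\lambda_j}}{1+\lambda_j},\qquad\sum_j\lambda_j=\eta t,\qquad S\equiv\frac12\sum_j\lambda_j^2=\int_{0<s<s'<t}g(X_{s'}-X_s)\,ds\,ds'.\tag{17}$$

The product lies between $1$ and $e^S$.

We bound $S$ by the moment argument of Kac and Khas'minskii. Define

$$a(t)=\eta^2t\int_0^t(1+s)^{-d/2}ds,\qquad Z_s=t\int_0^tg(X_{s+s'}-X_s)\,ds'.$$

Since $\sup_{\mathbf x}\mathbb E\,g(\mathbf x+X_s)=\eta^2(1+s)^{-d/2}$, ordering the times and using the Markov property gives $\mathbb EZ_s^m\le m!\,a^m$. As $S\le t^{-1}\int_0^tZ_s\,ds$, Jensen's inequality gives $\mathbb ES^m\le m!\,a^m$. Therefore

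$$1\le\Lambda(t)\le\frac1{1-a(t)}\qquad\text{whenever }a(t)<1.\tag{18}$$

Define an energy $\Gamma$ by $a(1/\Gamma)=1$. Then $\Gamma\simeq\eta$ at large $\eta$, while for $\eta\to0$,

$$\Gamma\simeq(2\eta^2)^{2/3},\qquad2\eta^2\ln(1/\eta),\qquad2\eta^2\qquad(d=1,2,3).\tag{19}$$

Because $a(t)/t$ increases, $a(t)\le\Gamma t$ for $t\le1/\Gamma$. Taking $t=1/(R\Gamma)$ with $R\ge4$, we obtain

$$\int\big(1-e^{-t(E-\eta)}\big)^2A_0\,dE=1-2\Lambda(t)+\Lambda(2t)\le\Lambda(2t)-1\le\frac4R.$$

The squared factor is at least $(1-1/e)^2$ when $|E-\eta|\ge1/t$. Hence, for every $\eta>0$ and $R\ge4$,

$$\int_{|E-\eta|\ge R\Gamma}A_0\,dE\le\frac{11}R.\tag{20}$$

The line therefore lies within a few $\Gamma$ of $\eta$ in all regimes, and $z=\eta+i\Gamma$ is an explicit reference energy.

In one dimension, $\Gamma$ is the true scale of the line as $\eta\to0$, as expected from Halperin's white-noise solution [19]. To see this, use $\lambda-\ln(1+\lambda)\ge\lambda^2/2-\lambda^3/3$ and $\sum_j\lambda_j^3\le(2S)^{3/2}$ in Eq. (17). With the moment bound, this gives $\Lambda=1+\mathbb ES+O(a^{3/2})$. At $t=\tau/\Gamma$ we have $a\to\tau^{3/2}$ and $\mathbb ES\to\frac23\tau^{3/2}$. The variance of $e^{-t(E-\eta)}$ is thus

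$$\Lambda(2t)-\Lambda(t)^2=\tfrac23(2^{3/2}-2)\,\tau^{3/2}+O(\tau^{9/4})+o(1).$$

For small fixed $\tau$ it stays away from zero, while the fourth moment $\Lambda(4t)$ stays bounded. So $A_0$ cannot concentrate on a scale $o(\Gamma)$. For $d=2,3$ we use $\Gamma$ only as an upper bound.

### B. The distribution of the real effective potential

We now prove that, as $\eta\to0$,

$$\frac{V_u-\eta}w\ \text{tends to a standard Gaussian},\qquad w=\sqrt{\kappa_d}\;\eta^{1+d/4},\tag{21}$$

where $\kappa_d=\sqrt\pi/2,\ 1,\ \sqrt\pi$ for $d=1,2,3$.

In the infinite medium the LL is $u=\int_0^\infty e^{-t\hat H}1\,dt$. At the origin it decomposes as

$$\eta u=1-\phi+r,\qquad\phi=\int_0^\infty e^{-\eta s}\,\mathbb E\,v(X_s)\,ds,\qquad r=\int_0^\infty\eta e^{-\eta t}\,\mathbb E\big(e^{-I_t}-1+I_t\big)\,dt.\tag{22}$$

The term $\eta\phi$ is the low-pass filtered fluctuation of Ref. [11], and the remainder $r$ is nonnegative. We show that $\phi$ is asymptotically Gaussian and that $r$ is negligible.

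*The linear term.* Its variance is

$$\|\phi\|^2=\eta^2\int_0^\infty te^{-\eta t}(1+t)^{-d/2}dt\simeq\kappa_d\,\eta^{d/2}.$$

Write $\phi=\int K(\mathbf x)v(\mathbf x)\,d\mathbf x$, where $K\ge0$ is the kernel of $(\eta-\Delta/2)^{-1}$. Then $\phi$ is distributed as $\sum_j\mu_j(\xi_j-1)$, where $\mu_j\geq0$ are the eigenvalues of the field covariance on $L^2(K\,d\mathbf x)$. Schur's test gives

$$\max_j\mu_j\le\sup_{\mathbf x}\,\eta\int e^{-|\mathbf x-\mathbf y|^2/4}K(\mathbf y)\,d\mathbf y=\eta\int_0^\infty e^{-\eta s}(1+s/2)^{-d/2}ds.$$

The right-hand side is of order $\eta^{1/2}$, $\eta\ln(1/\eta)$ and $\eta$ for $d=1,2,3$. In each case it is $o(\|\phi\|)$. Since $\sum_j\mu_j^2=\|\phi\|^2$, Lyapunov's central limit theorem shows that $\phi/\|\phi\|$ tends to a standard Gaussian.

*The remainder.* Its mean is $\overline r=\int_0^\infty\eta e^{-\eta t}[\Lambda(t)-1]\,dt$. For $t\le t_0=1/(2\Gamma)$, Eq. (18) gives $\Lambda-1\le2\Gamma t$. This range contributes at most $2\Gamma/\eta=o(\eta^{d/4})$.

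For $t>t_0$ we bound $Q(t)=e^{-\eta t}\Lambda(t)=\mathbb E\prod_j(1+\lambda_j)^{-1}$ in two ways. First, $Q$ decreases because $V\ge0$, so

$$Q(t)\le Q(t_0)\le2e^{-\eta/(2\Gamma)}.$$

This is smaller than any power of $\eta$.

Second, $\prod_j(1+\lambda_j)$ exceeds both $\sum_j\lambda_j=\eta t$ and $\sum_{i<j}\lambda_i\lambda_j=\frac12(\eta t)^2J$, where

$$J=\frac1{t^2}\int_0^t\!\!\int_0^t\big(1-e^{-|X_s-X_{s'}|^2/2}\big)\,ds\,ds'.$$

The geometric mean with weights $3/4$ and $1/4$ gives $Q\le2^{1/4}(\eta t)^{-5/4}\,\mathbb EJ^{-1/4}$. We apply Jensen's inequality to $J$, and use $(1-e^{-y})^{-1/4}\le1+y^{-1/4}$ and $\mathbb E|X_s|^{-1/2}\propto s^{-1/4}$. This shows that $\mathbb EJ^{-1/4}$ is bounded for $t\ge1$. Thus $Q(t)\le C(\eta t)^{-5/4}$ for $t\ge1$, which also shows that $u$ is finite.

Combining the two bounds, we get $Q(t)\le C'Q(t_0)^{1/10}(\eta t)^{-9/8}$ for $t>t_0$. This range therefore contributes less than any power of $\eta$, and $\overline r=o(\|\phi\|)$.

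Since $r\ge0$, the ratio $r/\|\phi\|$ tends to zero in probability. Equation (21) now follows from $V_u-\eta=\eta(\phi-r)/(1-\phi+r)$.

### C. Comparison of the estimates

*Deep quantum regime.* By Eqs. (19) and (21), the ratio $w/\Gamma$ diverges as $\eta\to0$:

| $d$ | Width $w$ of $\mathcal P$ | Bound $\Gamma$ on the width of $A_0$ | Ratio $w/\Gamma$ |
|---|---|---|---|
| 1 | $\eta^{5/4}$ | $\eta^{4/3}$ | $\eta^{-1/12}$ |
| 2 | $\eta^{3/2}$ | $\eta^2\ln(1/\eta)$ | $\eta^{-1/2}/\ln(1/\eta)$ |
| 3 | $\eta^{7/4}$ | $\eta^2$ | $\eta^{-1/4}$ |

The interval $|E-\eta|<\sqrt{\Gamma w}$ carries asymptotically all the weight of $A_0$ and none of the weight of $\mathcal P$. The overlap of the two sides of Eq. (1) therefore tends to zero. In one dimension the divergence is very slow, since $\eta^{-1/12}\approx1.2$ at $\eta=0.1$. There is thus no conflict with the numerical agreement reported in Ref. [6] for $\eta\ge0.1$.

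To express this failure in terms of $D$, let $z$ be a balanced energy. Equation (4) gives $|b(E)-b(\eta)|\le2|E-\eta|/|z-\eta|$. By Eq. (20),

$$1=\Big|\int[b(E)-b(\eta)]A_0\,dE\Big|\le\frac{2R\Gamma}{|z-\eta|}+\frac{22}R.$$

Taking $R=44$ shows that $|z-\eta|=O(\Gamma)=o(w)$. Then $|b(V_u)-1|=2\gamma/|V_u-z|$ tends to zero in probability, so that $D(A_0,\mathcal P)^2=1-\mathrm{Re}\,c_1+o(1)$. Hence, at the balanced energy,

$$\lim_{\eta\to0}D(A_0,\mathcal P)=1,\qquad\text{whereas}\qquad D(A_0,\mathcal P_{2N})\le\sin\frac\pi{2N+1}\ \text{ for all }\eta.\tag{23}$$

The error of Eq. (1) tends to the largest possible value.

Two explicit choices of $z$ give comparisons that do not assume the existence of a balanced energy.

- For $z=\eta+i\Gamma$, the second half of Eq. (23) is unchanged. The distance $D(A_0,\mathcal P)$ stays away from zero as $\eta\to0$, because $1-\mathrm{Re}\,c_1=\int2\Gamma^2|E-z|^{-2}A_0\,dE$ is bounded below by Eq. (20).
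- For $z=\eta+iw$, the scale of $\mathcal P$ itself, Eqs. (20) and (21) show that $D(A_0,\mathcal P)$ tends to a positive constant. Here $c_1\to-1$, so Eq. (11) gives $D(A_0,\mathcal P_1)\to0$ with a single solve.

*Large momentum.* Fix $\eta$ and $\gamma$, take $z=\eta+\mathbf k^2/2+i\gamma$, and let $\chi=(\hat T-i\gamma)^{-1}v$. The identity $(\hat H_{\mathbf k}-z)(1-\chi)=-i\gamma-v\chi$ gives

$$\|\zeta_1+1\|\le2\|\chi\|+\frac2\gamma\|v\chi\|,\qquad\|\chi\|^2=\int\frac{d\mathbf p}{(2\pi)^d}\,\frac{\tilde g(\mathbf p)}{(\mathbf p^2/2+\mathbf k\cdot\mathbf p)^2+\gamma^2},$$

where $\tilde g$ is the Fourier transform of $g$. The integral vanishes as $|\mathbf k|\to\infty$ by dominated convergence. For polynomials of degree two in a Gaussian field, the $L^4$ norm is at most a universal constant times the $L^2$ norm [20]. Hence $\|v\chi\|\le C\eta\|\chi\|$, and $c_1\to-1$.

The line thus collapses onto $E=\eta+\mathbf k^2/2$, which is the familiar motional narrowing. By Eq. (11), $D(A_{\mathbf k},\mathcal P_1)\to0$. Equation (1) instead predicts a shape independent of $\mathbf k$. That shape is not $\delta(E-\eta)$, since $\eta\overline u=1+\overline r>1$. Equation (1) therefore fails at large momentum for every $\eta$.

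*Semiclassical regime.* For $\eta\to\infty$ and $z=\eta+\mathbf k^2/2+i\Gamma$, we have $q=O[(1+|\mathbf k|)/\eta]$. By statement (iii), the one-solve formula is asymptotically exact whenever $|\mathbf k|\ll\eta$. This range includes kinetic energies comparable to the disorder.

*Moment methods.* An error of order $1/M$ can also be reached from the averages $c_1,\dots,c_M$ alone, by Jackson smoothing [13] or Szegő quadrature [21]. No rule based only on these averages can be exact in the semiclassical limit at fixed $M$.

To see this, let $V$ be constant in space, with a random value spread evenly over $M+1$ equally spaced angles. Then $c_1=\dots=c_M=0$ for any orientation of these angles. Two orientations differing by $\pi/(M+1)$ are at distance $\sqrt2\sin[\pi/(2M+2)]$, so any such rule errs by at least half this amount on one of them. In both cases $q=0$, and Eq. (10) is exact.

## V. Conclusion

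We have shown that moving the landscape equation to a complex energy turns the conjecture of Ref. [6] into a controlled approximation. The resulting histogram is positive and normalized. It converges at a rate independent of the disorder, the momentum and the dimension, and one solve makes it exact in the semiclassical limit. Equation (16) gives all corrections to the one-solve formula. By contrast, the histogram of $1/u$ loses all overlap with the spectral function as the speckle becomes weak, and misses the narrowing of the line at large momentum.

These bounds concern exact ensemble averages and the displacement of spectral weight. They do not give relative accuracy in the Lifshitz tail, and Eq. (10) can place some weight below the spectrum. They also do not decide which of Eqs. (1) and (8) is closer at moderate disorder, a question that calls for numerical work. Since the estimates cover three dimensions and all momenta, they can supply spectral functions of known accuracy to calculations of the mobility edge.

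## References

[1] V. V. Volchkov *et al.*, Phys. Rev. Lett. **120**, 060404 (2018).

[2] X. Yu *et al.*, arXiv:2602.07654; J.-P. Banon *et al.*, arXiv:2602.22063.

[3] R. C. Kuhn *et al.*, New J. Phys. **9**, 161 (2007).

[4] M. I. Trappe, D. Delande, and C. A. Müller, J. Phys. A **48**, 245102 (2015).

[5] T. Prat, N. Cherroret, and D. Delande, Phys. Rev. A **94**, 022114 (2016).

[6] P. Pelletier, D. Delande, V. Josse, A. Aspect, S. Mayboroda, D. N. Arnold, and M. Filoche, Phys. Rev. A **105**, 023314 (2022); arXiv:2111.13155.

[7] M. Filoche and S. Mayboroda, Proc. Natl. Acad. Sci. USA **109**, 14761 (2012); D. N. Arnold *et al.*, Phys. Rev. Lett. **116**, 056602 (2016).

[8] J.-P. Banon *et al.*, arXiv:2112.06485.

[9] S. E. Skipetrov, arXiv:2408.05078.

[10] L. Herviou and J. H. Bardarson, arXiv:2004.02903.

[11] F. Gebhard, A. V. Nenashev, K. Meerholz, and S. D. Baranovskii, arXiv:2212.00633.

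[12] A. Comtet and C. Texier, arXiv:2001.01310.

[13] A. Weiße, G. Wellein, A. Alvermann, and H. Fehske, Rev. Mod. Phys. **78**, 275 (2006).

[14] V. Braverman, A. Krishnan, and C. Musco, arXiv:2104.03461.

[15] M. J. Colbrook, A. Horning, and A. Townsend, arXiv:2006.01766.

[16] A. Douady and C. J. Earle, Acta Math. **157**, 23 (1986).

[17] K. Okamura and Y. Otobe, arXiv:2104.06130.

[18] F. Auger and P. Flandrin, IEEE Trans. Signal Process. **43**, 1068 (1995).

[19] B. I. Halperin, Phys. Rev. **139**, A104 (1965).

[20] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.

[21] W. B. Jones, O. Njåstad, and W. J. Thron, Bull. London Math. Soc. **21**, 113 (1989).
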